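\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{questx}[thmx]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
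\newcommand{\Dc}{\mathcal{D}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Transcendence of special values of Maass forms]{Transcendence of special values of Maass forms on hyperbolic $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Maass cusp forms on hyperbolic $3$-space that come from dihedral Artin representations or from weight one newforms. We show that their values at special points are periods of abelian integrals divided by $\pi$, and we determine which of these values are algebraic. Almost all of them are transcendental, and they span an infinite-dimensional vector space over $\Qbar$.
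\end{abstract}

\maketitle

\section{Introduction}

The theory of complex multiplication determines the arithmetic nature of the values of holomorphic modular forms at CM points. If $f$ has weight $k>0$ and algebraic Fourier coefficients, then $f(\tau)$ is an algebraic multiple of $(\Omega/\pi)^k$, where $\Omega$ is an elliptic period depending only on the field $\Q(\tau)$. By a theorem of Schneider \cite{Sch}, $f(\tau)$ is therefore zero or transcendental. No such description has been available for Maass cusp forms. As far as we know, no Maass cusp form with algebraic Fourier coefficients has been shown to take a transcendental value at a point with algebraic coordinates. We give such a description for two families of Maass forms on hyperbolic $3$-space.

Let $K\subset\C$ be an imaginary quadratic field with ring of integers $\Oc$ and discriminant $D$, and let $\Hb^3=\{z+yj: z\in\C,\ y>0\}$. The Maass cusp forms for congruence subgroups of $\SL_2(\Oc)$ which are expected to have algebraic Hecke eigenvalues are those of Laplace eigenvalue $1$. They have Fourier expansions
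\begin{equation}\label{eq:fourier}
\varphi(z+yj)=\sum_{\nu\in K^\times}a(\nu)\,yK_0(4\pi|\nu|y)\,e^{2\pi i\tr(\nu z)},
\end{equation}
and they should correspond to irreducible Artin representations $\varrho\colon\Gal(\Qbar/K)\to\GL_2(\C)$. We consider the two cases in which the Maass form can be constructed by a theta lift:
\begin{itemize}
\item[(D)] $\varrho$ is induced from a character of a quadratic extension $L/K$;
\item[(B)] $\varrho$ is a twist of the restriction to $K$ of the Galois representation of a weight one newform.
\end{itemize}
Case (B) includes tetrahedral, octahedral and icosahedral representations. We write $\Ac_\varrho(\Qbar)$ for the space of forms attached to $\varrho$, of any level, whose coefficients $a(\nu)$ are algebraic (see Section~\ref{subsec:maass}).

A point $P=z+yj$ is \emph{special} if $z\in K$ and $y^2\in\Q$. Special points correspond to primitive positive definite binary Hermitian forms over $\Oc$, just as CM points correspond to binary quadratic forms. Each has a discriminant $\Delta(P)$ and belongs to a \emph{genus}, which is a finite weighted set of special points modulo $\Gamma(N)$. Let $m_\varphi(P)$ be the mean of $\varphi$ over the genus of $P$ (see Section~\ref{subsec:special}).

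\begin{questx}\label{questA}
Let $\varphi\ne0$ be a cusp form \eqref{eq:fourier} with algebraic coefficients and let $P$ be a special point. When is $\varphi(P)$ algebraic? Are the values of $\varphi$ on the orbit $\SL_2(K)P$ algebraic multiples of one number, as in the theory of complex multiplication?
\end{questx}

The obstacle is that $\Hb^3$ has no complex structure, so its quotients are not algebraic varieties. Earlier results mostly concern averages. Sums of a cusp form over special points are Fourier coefficients of a theta lift \cite{RS}. Herrero, Imamo\=glu, von Pippich and Schwagenscheidt \cite{HIPS} evaluate such sums for Green's functions, and explain why their method needs the averaging. Individual values are classical for Eisenstein series, where they are Epstein zeta functions of quaternary forms \cite{EGM}. On modular curves, Choi and Lim \cite{CL} prove transcendence results for harmonic weak Maass forms, which are not cusp forms. We answer both parts of Question~\ref{questA} in cases (D) and (B).

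\begin{thmx}[Theorem~\ref{thm:main}]\label{thmB}
Let $\varrho$ be of type {\rm(D)} or {\rm(B)}, let $\varphi\in\Ac_\varrho(\Qbar)$, and let $P$ be a special point. Then $m_\varphi(P)$ is algebraic and
$$\varphi(P)=m_\varphi(P)+\frac{\Omega}{\pi},$$
where $\Omega$ is a $\Qbar$-linear combination of periods of algebraic holomorphic differentials on modular abelian varieties. The value $\varphi(P)$ is algebraic if and only if it equals $m_\varphi(P)$.

If $\varrho$ is not induced from a biquadratic field, then $m_\varphi(P)=0$, so $\varphi(P)$ is zero or transcendental.
\end{thmx}

\begin{corx}[Corollary~\ref{cor:density}]
Suppose also that $\varphi\neq0$. As $\Delta(P)\to\infty$, the proportion of points in the genus of $P$ at which $\varphi$ is transcendental tends to $1$.
\end{corx}

The second part of Question~\ref{questA} has a negative answer, for every orbit.

\begin{thmx}[Theorems~\ref{thm:orbit} and~\ref{thm:indep}]\label{thmD}
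Let $\varphi\neq 0$ be as in Theorem~\ref{thmB}, invariant under $\Gamma(N)$.
\begin{enumerate}
\item For every special point $P$, the values of $\varphi$ on $\SL_2(K)P$ span an infinite-dimensional vector space over $\Qbar$.
\item Let $P_1,\dots,P_r$ be special points whose discriminants are distinct primes, inert in $K$ and not dividing $N$. If $\varphi(P_i)\ne m_\varphi(P_i)$ for all $i$, then $1,\varphi(P_1),\dots,\varphi(P_r)$ are linearly independent over $\Qbar$.
\end{enumerate}
\end{thmx}

The method also proves the transcendence of some explicit series of Bessel functions; see Section~\ref{subsec:example}.

\subsection{Sketch of proof}

The stabilizer of $P$ is the norm one group of a definite quaternion algebra over $\Q$, so the Hecke operators of this group act on functions on the genus of $P$. The main step is to express the values of $\varphi$ as integrals on algebraic curves, compatibly with these operators.

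\begin{thmx}[see Definition~\ref{def:geometric} and Theorem~\ref{thm:geometric}]\label{thmE}
There are Shimura curves $C_j$ and closed loops $c_j$ on them such that, for all $P'$ in the genus of $P$,
$$\varphi(P')=\frac1\pi\sum_j\int_{c_j}\omega_j(P').$$
Here $\omega_j(P')$ is an algebraic differential on $C_j$ with at most simple poles at the cusps, and the maps $P'\mapsto\omega_j(P')$ are Hecke equivariant.
\end{thmx}

In case (D), $\varphi(P)$ is the integral of a theta constant of genus four along a geodesic in Siegel space. This geodesic lies on a Shimura curve, which parametrizes abelian fourfolds with an action of the quaternion algebra. On that curve the theta constant has weight two.

In case (B), $\varphi(P)$ is a Petersson product of forms of weight $3/2$. We write one of them as a combination of generating series of intersection numbers with loops on modular curves. The product then becomes a period of the Shimura lift of the other form.

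Hecke equivariance separates the Eisenstein differentials, which account for $m_\varphi(P)$, from the holomorphic ones. It also identifies the abelian varieties that occur. W\"ustholz's theorem on linear relations between periods then gives Theorems~\ref{thmB} and~\ref{thmD}.

\begin{remark}
Both computations are instances of Kudla's seesaw principle \cite{Kud84}. The splitting of the theta kernel at a special point in case (B) is also used in \cite{HIPS}. The relation between half-integral weight Petersson products and periods goes back to Shintani \cite{Shn} and Shimura \cite{Shi81}; we prove the version we need in Section~\ref{subsec:unfoldII}. Over real quadratic fields, Horawa and Li \cite{HL} combine cycle integrals of theta lifts of weight one forms with a linear independence theorem. There the integrals are logarithms of units and the theorem is Baker's.
\end{remark}

\subsection{Potential generalizations}

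Our proofs need $\varphi$ to be a theta lift, and we prove nothing about other Artin representations. We expect the formula for $\varphi(P)$ in Theorem~\ref{thmB} to hold for them too. Indeed, Ichino's formula \cite{Ich} relates the Hecke components of $\varphi$ on a genus to central $L$-values of weight two newforms twisted by the Asai representation of $\varrho$, and these values are critical.

The method does not apply to Maass forms of eigenvalue $1/4$ on the upper half-plane. There the analogous theta constant has weight one on the relevant curve, so it is not a differential.

\section{Preliminaries}

In this section, we fix notation and collect the facts we need about special points, Maass forms and periods.

\subsection{Notation}

We regard $\Qbar$ as a subfield of $\C$, write $\ebf(x)=e^{2\pi ix}$, and let $\Hb$ be the upper half-plane. The finite adeles of $\Q$ and $K$ are $\A_f$ and $\hat K$. For a finite-dimensional $\Q$-vector space $V$, let $\Sc(V)$ be the space of \emph{$\Qbar$-valued} Schwartz functions on $V\otimes\A_f$. It is stable under the Weil representations below, which we write as $\Phi\mapsto g\Phi$.

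For forms of weight $k\in\frac12\Z$ on a congruence subgroup $\Gamma\subset\SL_2(\Z)$, with $v=\operatorname{Im}\tau$, we put
$$\langle f_1,f_2\rangle=\frac{1}{[\mathrm{PSL}_2(\Z):\overline\Gamma]}\int_{\Gamma\backslash\Hb}f_1(\tau)\overline{f_2(\tau)}\,v^{k}\,\frac{d(\operatorname{Re}\tau)\,dv}{v^2}.$$
This normalization involves no power of $\pi$. A holomorphic modular form is \emph{algebraic} if its Fourier coefficients at $\infty$ are algebraic. The same then holds at every cusp.

\subsection{Special points and their genera}\label{subsec:special}

For $P=z+yj$, put
$$M_P=\begin{pmatrix}|z|^2+y^2&z\\ \bar z&1\end{pmatrix}.$$
The group $\GL_2(\C)$ acts on $\Hb^3$ so that $M_{gP}$ is a positive multiple of $gM_Pg^*$. The subgroup $\GL_2(K)$ permutes the special points.

Let $P$ be special. Its discriminant $\Delta(P)$ is the determinant of the smallest positive rational multiple of $M_P$ with entries in $\Oc$. The $\Q$-group
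$$H=H_P=\{g\in\Res_{K/\Q}\SL_2: gM_Pg^*=M_P\}$$
is the norm one group of a definite quaternion algebra $B\subset M_2(K)$, and $H(\R)$ is the stabilizer of $P$. We give the compact space $X_P=H(\Q)\backslash H(\A_f)$ its invariant probability measure.

Consider functions on $\Hb^3$ which are invariant under some principal congruence subgroup $\Gamma(N)\subset\SL_2(\Oc)$. By strong approximation, the action $(\gamma\varphi)(P)=\varphi(\gamma^{-1}P)$ of $\SL_2(K)$ on them extends uniquely to a smooth action of $\SL_2(\hat K)$. Define
$$\varphi_P\colon X_P\to\C,\quad \varphi_P(b)=(b\varphi)(P),\qquad m_\varphi(P)=\int_{X_P}\varphi_P(b)\,db.$$
Let $U(N)$ be the closure of $\Gamma(N)$. If $b\in\gamma U(N)$ with $\gamma\in\SL_2(K)$, then $\varphi_P(b)=\varphi(\gamma^{-1}P)$. The points $\gamma^{-1}P\in\Gamma(N)\backslash\Hb^3$ obtained in this way, with the measure coming from $X_P$, form the genus of $P$. Both $\Delta$ and $m_\varphi$ are constant on it. For $\gamma\in\GL_2(K)$, we have
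\begin{equation}\label{eq:translate}
(\varphi\circ\gamma)_P(b)=\varphi_{\gamma P}(\gamma b\gamma^{-1}).
\end{equation}

\begin{lemma}\label{lem:local}
Let $\varphi$ be $\Gamma(N)$-invariant and let $\ell\nmid ND$ be a prime.
\begin{enumerate}
\item If $\ell\nmid\Delta(P)$, then $H(\Q_\ell)\cong\SL_2(\Q_\ell)$ and $\varphi_P$ is invariant under a maximal compact subgroup of it.
\item If $\ell$ is inert in $K$ and divides $\Delta(P)$ exactly once, then $B$ is ramified at $\ell$ and $\varphi_P$ is invariant under $H(\Q_\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Oc_\ell=\Oc\otimes\Z_\ell$. The function $\varphi_P$ is invariant under $H(\Q_\ell)\cap\SL_2(\Oc_\ell)$. In (1), the primitive Hermitian form is unimodular at $\ell$, so this subgroup is hyperspecial. In (2), the form is equivalent over $\Oc_\ell$ to $x_1\bar x_1+\ell x_2\bar x_2$. This is anisotropic, and it takes integral values exactly on $\Oc_\ell^2$. Hence $H(\Q_\ell)\subset\SL_2(\Oc_\ell)$.
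\end{proof}

\subsection{Maass forms attached to Artin representations}\label{subsec:maass}

Let $\varrho$ be irreducible of type (D) or (B). By automorphic induction or quadratic base change, it corresponds to a cuspidal representation $\Pi$ of $\GL_2(\A_K)$. Let $\Ac_\varrho$ be the space of functions on $\Hb^3$ obtained by restricting the $\mathrm{U}(2)$-fixed vectors of $\Pi$ to $\SL_2(\C)$. It does not change when $\varrho$ is twisted. Its elements have expansions \eqref{eq:fourier}, and $\Ac_\varrho(\Qbar)$ consists of those with all $a(\nu)\in\Qbar$.

\begin{lemma}\label{lem:span}
Let $\varphi_0\neq0$ be a cusp form of congruence level whose eigenvalues for the Hecke operators of $\SL_2$ agree with those of $\Ac_\varrho$ at almost all primes. Suppose that all $\SL_2(K)$-translates of $\varphi_0$ have expansions \eqref{eq:fourier} with algebraic coefficients. Then the $\GL_2(K)$-translates of $\varphi_0$ span $\Ac_\varrho(\Qbar)$ over $\Qbar$.
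\end{lemma}

\begin{proof}
Every cusp form on $\SL_2$ is a sum of restrictions of cusp forms on $\GL_2$ \cite{LL}. The Hecke eigenvalues for $\SL_2$ at almost all primes determine a cuspidal representation of $\GL_2$ up to twist \cite{Ram}. So $\varphi_0\in\Ac_\varrho$.

The restriction of the finite part of $\Pi$ to $\SL_2(\hat K)$ is a sum of pairwise non-isomorphic irreducible representations \cite{LL}. The Whittaker functional $a(\nu)$ is non-zero on exactly one of them, and $\Ac_\varrho$ is the sum of the constituents so obtained for $\nu\in K^\times$. The matrices $\mathrm{diag}(\nu,1)$ permute these constituents transitively. Hence the $\GL_2(K)$-translates of $\varphi_0$ span $\Ac_\varrho$ over $\C$. They all have algebraic coefficients, and the lemma follows by linear algebra.
\end{proof}

\subsection{Shimura curves and periods}\label{subsec:curves}

For an abelian variety $A$ over $\Qbar$, let $\Pc(A)\subset\C$ be the $\Qbar$-span of the integrals $\int_c\omega$ with $\omega\in H^0(A,\Omega^1_{A/\Qbar})$ and $c\in H_1(A(\C),\Z)$. Our only input from transcendence theory is the following consequence of the analytic subgroup theorem \cite{Wus}. It is a special case of the period conjecture for $1$-motives, proved in \cite{HW}.

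\begin{theorem}[W\"ustholz]\label{thm:wustholz}
Let $A_1,\dots,A_r$ be abelian varieties over $\Qbar$ with $\mathrm{Hom}(A_i,A_j)=0$ for $i\neq j$. Then the sum $\Qbar+\Qbar\pi+\Pc(A_1)+\dots+\Pc(A_r)$ is direct.
\end{theorem}

By a \emph{Shimura curve} we mean a quotient $C=\Gamma'\backslash\Hb$ with its canonical model over $\Qbar$. Here $\Gamma'$ is a torsion-free congruence subgroup of the norm one group of a quaternion algebra over a totally real field $F$, split at exactly one real place. Modular curves are allowed. Let $M(C)$ be the space of regular differentials on $C$ over $\Qbar$ with at most simple poles at the cusps.

Let $p$ be a sufficiently large prime which splits completely in $F$, and let $\pf\mid p$. The double coset of $\mathrm{diag}(p,p^{-1})$ at $\pf$ defines a Hecke operator $T_\pf$ of degree $p^2+p$ on $M(C)$. We say that a statement holds for \emph{all sufficiently split} $p$ if there is a number field such that it holds for almost all primes splitting completely in that field. We use two standard facts.
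\begin{itemize}
\item[(C1)] We have $M(C)=S(C)\oplus E(C)$, where $S(C)$ consists of the differentials which are regular at the cusps. The Eisenstein part $E(C)$ vanishes if $C$ is compact. Otherwise it is spanned by logarithmic derivatives of modular units, so its periods lie in $\Qbar\pi$. For all sufficiently split $p$, the operator $T_\pf$ acts on $E(C)$ by $p^2+p$.
\item[(C2)] The space $S(C)$ is a finite sum of subspaces $S(C)_{g'}$, indexed by Hilbert newforms $g'$ of parallel weight two over $F$. For all sufficiently split $p$, the operator $T_\pf$ acts on $S(C)_{g'}$ by $a_\pf(g')^2-p-1$, and $|a_\pf(g')|\le2\sqrt p$. The periods of $S(C)_{g'}$ lie in $\Pc(A_{g'})$. Here $A_{g'}/F$ is an abelian variety whose $\ell$-adic representation is the sum of those attached to the Galois conjugates of $g'$. See \cite{JL}, \cite{Car} and \cite[Chapter~3]{YZZ}.
\end{itemize}
In particular, $p^2+p$ is not an eigenvalue of $T_\pf$ on $S(C)$.

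\section{Hecke equivariant families of differentials}\label{sec:hecke}

In this section, we fix a special point $P$ and study functions on $X_P$ that are given by periods. For $p\nmid D\Delta(P)$, let $T_p$ be the Hecke operator of $\mathrm{diag}(p,p^{-1})$ for the group $H(\Q_p)\cong\SL_2(\Q_p)$.

\begin{definition}\label{def:geometric}
Let $C$ be a Shimura curve. A locally constant map $\omega\colon X_P\to M(C)$ is \emph{Hecke equivariant} if $(T_p\omega)(b)=T_\pf(\omega(b))$ for all sufficiently split $p$, all $\pf\mid p$ and all $b$. A function on $X_P$ is \emph{geometric} if it is a finite sum of functions
$$b\mapsto\frac1\pi\int_c\omega(b),$$
where $c$ is a closed loop on a Shimura curve $C$ and $\omega\colon X_P\to M(C)$ is Hecke equivariant.
\end{definition}

A locally constant function $\psi$ on $X_P$ generates a finite sum of irreducible representations $\sigma$ of $H(\A_f)$. By strong approximation, each non-trivial $\sigma$ is infinite-dimensional. It therefore occurs in the restriction of an automorphic representation of $B^\times$ which corresponds under Jacquet--Langlands to a classical newform $g$ of weight two \cite{JL,LL}. We choose one such $g$ for each non-trivial $\sigma$, and say that these newforms \emph{occur in} $\psi$. Let $A_g$ be the modular abelian variety of $g$.

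\begin{proposition}\label{prop:geometric}
Let $\psi$ be a geometric function with mean $m$.
\begin{enumerate}
\item We have $m\in\Qbar$. If all the curves used to write $\psi$ are compact, then $m=0$.
\item The values of $\psi-m$ lie in $\pi^{-1}\sum_g\Pc(A_g)$, where $g$ runs over the newforms occurring in $\psi$.
\item If $g$ occurs in $\psi$, then the $\Qbar$-span of the values of $\psi$ contains a non-zero element of $\pi^{-1}\Pc(A_g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\psi=\pi^{-1}\sum_j\int_{c_j}\omega_j$, and choose a compact open subgroup $U$ fixing all $\omega_j$. Let $p$ range over sufficiently split primes. The $T_p$ are commuting self-adjoint operators, defined over $\Q$, on the finite-dimensional space of functions on $X_P/U$. They act by $p^2+p$ on constants, and by $a_p(g)^2-p-1\neq p^2+p$ on a constituent with newform $g$.

Let $e$ be the projector onto a simultaneous eigenspace. It is a polynomial in the $T_p$ with algebraic coefficients. Therefore
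$$(e\psi)(b)=\frac1\pi\sum_j\int_{c_j}(e\omega_j)(b),$$
and by Hecke equivariance each $(e\omega_j)(b)\in M(C_j)$ is an eigenvector of the $T_\pf$ with the same eigenvalues. If $e$ projects onto the constants, then $e\psi=m$ and $(e\omega_j)(b)\in E(C_j)$. This proves (1), by (C1).

Now let $e$ belong to a newform $g$ occurring in $\psi$. Then $e\psi\neq0$, and its values lie in the $\Qbar$-span of the values of $\psi$. Moreover, $\psi-m$ is the sum of the functions $e\psi$ over the distinct projectors of this kind. So (2) and (3) follow once we show that $e\psi$ takes values in $\pi^{-1}\Pc(A_g)$.

By (C1) and (C2), the differential $(e\omega_j)(b)$ lies in a sum of spaces $S(C_j)_{g'}$ for which
\begin{equation}\label{eq:squares}
a_\pf(g')^2=a_p(g)^2\qquad\text{for all sufficiently split $p$ and all }\pf\mid p.
\end{equation}
By Chebotarev's theorem, the traces of the $\ell$-adic representations of $g$ and $g'$ have the same square on an open subgroup of $\Gal(\Qbar/F)$. Both traces are close to $2$ near the identity, so they agree on a smaller open subgroup. The two representations are semisimple, so they are isomorphic on that subgroup. Conjugating \eqref{eq:squares}, we see that the same holds for every Galois conjugate of $g'$ and a suitable conjugate of $g$. By Faltings' isogeny theorem \cite{Fal}, every simple factor of $A_{g'}$ over $\Qbar$ is isogenous to a factor of $A_g$. Hence $\Pc(A_{g'})\subset\Pc(A_g)$, as required.
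\end{proof}

\section{Special values of dihedral forms}\label{sec:dihedral}

In this section, we prove Theorem~\ref{thmE} in case (D). Let $L/K$ be a quadratic extension. Let $x\mapsto x_1$ and $x\mapsto x_2$ be the two $K$-embeddings of $L$ into $\C$, so that $\Nm_{L/K}(x)=x_1x_2$.

\subsection{The theta lift}

Let $T$ be the norm one torus of $L/K$. For $\Phi\in\Sc(L)$ and $t\in\R$, the theta kernel of the pair $(\SL_2,T)$ over $K$ is
\begin{equation}\label{eq:thetaD}
\Theta(z+yj,t;\Phi)=y\sum_{x\in L}\Phi(x)\,\ebf\big(\tr(zx_1x_2)\big)\exp\big(-2\pi y(e^t|x_1|^2+e^{-t}|x_2|^2)\big).
\end{equation}
It satisfies $b\Theta(\cdot,t;\Phi)=\Theta(\cdot,t;b\Phi)$ for $b\in\SL_2(\hat K)$. Choose a unit $\varepsilon\in\Oc_L^\times$ of relative norm one which fixes $\Phi$ and has $t_0:=\log|\varepsilon_1|^2>0$. Then $\Theta$ has period $t_0$ in $t$, and we put
$$I_\Phi(P)=\int_0^{t_0}\Theta(P,t;\Phi)\,dt.$$
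Replacing $\varepsilon$ by a power multiplies $I_\Phi$ by an integer. Unfolding and using $\int_\R e^{-c\cosh t}dt=2K_0(c)$, we get
\begin{equation}\label{eq:FED}
I_\Phi(z+yj)=t_0\Phi(0)y+2\sum_{x\in L^\times/\varepsilon^\Z}\Phi(x)\,yK_0(4\pi|x_1x_2|y)\,\ebf\big(\tr(zx_1x_2)\big).
\end{equation}

Let $\varrho=\mathrm{Ind}_L^K\chi$ be irreducible, and let $\xi\neq1$ be the restriction of the Hecke character $\chi$ to $T(\A_K)$. The theta lift of $\xi$ to $\SL_2$ is non-zero and cuspidal, and it has the Hecke eigenvalues of $\Ac_\varrho$ \cite{ST,LL}. The character $\xi$ has finite order. So, for a suitable Haar measure, each such lift is a finite $\Qbar$-linear combination of functions $I_\Phi$. By \eqref{eq:FED} and cuspidality, it has an expansion \eqref{eq:fourier} with algebraic coefficients. Lemma~\ref{lem:span} now gives the following.

\begin{lemma}\label{lem:spanD}
Every element of $\Ac_\varrho(\Qbar)$ is a $\Qbar$-linear combination of $\GL_2(K)$-translates of functions $I_\Phi$.
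\end{lemma}

\subsection{A Shimura curve in Siegel space}

Fix a special point $P=z+yj$ and a $\Q$-basis of $L$. For $\tau\in\Hb$, define a point $Z(\tau)$ of the Siegel upper half-space $\Hb_4$ by
\begin{equation}\label{eq:Z}
\tfrac12\,{}^tx\,Z(\tau)\,x=\tr(zx_1x_2)+y\big(\tau|x_1|^2-\tau^{-1}|x_2|^2\big),\qquad x\in L\cong\Q^4.
\end{equation}
Let $\theta_\Phi(Z)=\sum_x\Phi(x)\ebf(\frac12{}^txZx)$ be the theta constant attached to $\Phi$. It is a Siegel modular form of weight $1/2$ with algebraic Fourier coefficients. Put
$$\omega_\Phi=2\pi i\,\theta_\Phi(Z(\tau))\,\frac{d\tau}{\tau}.$$
By \eqref{eq:thetaD}, we have $\Theta(P,t;\Phi)=y\,\theta_\Phi(Z(ie^t))$. Therefore
\begin{equation}\label{eq:periodD}
I_\Phi(P)=\frac{y}{2\pi i}\int_i^{ie^{t_0}}\omega_\Phi .
\end{equation}

The groups $\Res_{K/\Q}\SL_2$ and $\Res_{K/\Q}T$ commute inside $\Sp(W)\cong\Sp_8$, where $W=L\otimes_KK^2$ is viewed as a symplectic space over $\Q$. The map $(P,t)\mapsto Z(ie^t)$ is the corresponding equivariant map of symmetric spaces.

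Let $G'$ be the identity component of the centralizer of $H$ in $\Sp(W)$. As $W\cong B^2$, this centralizer is the unitary group of a skew-Hermitian form of rank two over $B$. Hence
$$G'(\R)=\mathrm{SO}^*(4)\cong(\SL_2(\R)\times\mathrm{SU}(2))/\{\pm1\}.$$
Let $G$ be the $\Q$-simple factor of the simply connected cover of $G'$ which is non-compact at infinity. It is the norm one group of a quaternion algebra over a field $F$, split at exactly one real place, where $F$ is $\Q$ or real quadratic.

The fixed locus $\Dc\subset\Hb_4$ of $H(\R)$ is the symmetric space of $G'(\R)$, so it has complex dimension one. It parametrizes polarized abelian fourfolds with an action of $B$, which is Shimura's type III \cite{Shi63}. Its quotients by small congruence subgroups of $G(\Q)$ are Shimura curves, and their maps to Siegel modular varieties are defined over $\Qbar$ \cite{Del}.

The group $H(\R)$ fixes $P$, so it fixes $Z(ie^t)$ for all $t$. By analytic continuation, it fixes $Z(\tau)$ for all $\tau$. The map $Z\colon\Hb\to\Hb_4$ is a closed embedding, so it identifies $\Hb$ with $\Dc$.

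\begin{lemma}\label{lem:omega}
We have $\gamma^*\omega_{\gamma\Phi}=\omega_\Phi$ for $\gamma\in G(\Q)$. If $\Gamma'\subset G(\Q)$ is a small congruence subgroup fixing $\Phi$ and $C=\Gamma'\backslash\Dc$, then $\omega_\Phi\in M(C)$.
\end{lemma}

\begin{proof}
In the coordinates $\operatorname{Re}x_1,\operatorname{Im}x_1,\operatorname{Re}x_2,\operatorname{Im}x_2$, equation \eqref{eq:Z} gives
$$dZ=2y\,\mathrm{diag}(1,1,\tau^{-2},\tau^{-2})\,d\tau.$$
The change of coordinates has algebraic entries and $y$ is algebraic. Hence, as quartic differentials on $\Dc$,
\begin{equation}\label{eq:det}
\det(dZ)=\kappa\,(d\tau/\tau)^4\qquad\text{with }\kappa\in\Qbar^\times.
\end{equation}

The metaplectic cover splits over $G(\A)$, compatibly with rational points \cite{Kud94}. So $\theta_{\gamma\Phi}(\gamma Z)=J(\gamma,Z)\theta_\Phi(Z)$, where $J$ is a continuous factor of automorphy for $G(\R)$ whose square is the usual factor of weight one. The form $\det(dZ)$ has weight $-2$. By \eqref{eq:det}, it follows that $\gamma^*(d\tau/\tau)=J(\gamma,Z)^{-1}d\tau/\tau$ up to a fourth root of unity, for all $\gamma\in G(\R)$. This root of unity is $1$ because $G(\R)$ is connected. The first assertion follows.

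Thus $\omega_\Phi$ is a holomorphic differential on $C$. It has at most simple poles at the cusps, since theta functions have moderate growth. By \eqref{eq:det}, $\kappa\,\omega_\Phi^4$ is the pull-back to $C$ of
$$\theta_\Phi(Z)^4\det(2\pi i\,dZ).$$
This is a section of $\mathrm{Sym}^4\Omega^1$ on a Siegel modular variety. With $q_{jk}=\ebf(Z_{jk})$, we have $2\pi i\,dZ_{jk}=dq_{jk}/q_{jk}$. So the section is defined over $\Qbar$ by the $q$-expansion principle \cite[Chapter~V]{FC}. Hence $\omega_\Phi^4$ is defined over $\Qbar$. So is $\omega_\Phi$, because $\Qbar(C)$ is algebraically closed in $\C(C)$.
\end{proof}

\subsection{Hecke equivariance}

\begin{proposition}\label{prop:D}
The function $(I_\Phi)_P$ is geometric. Its mean is zero if $L/\Q$ is not Galois.
\end{proposition}

\begin{proof}
The action of $H(\A_f)$ on $\Sc(L)$ commutes with $G(\A_f)$ and with $\varepsilon$. So the same $\Gamma'$ and $\varepsilon$ serve for all $b\Phi$ with $b\in H(\A_f)$. The differential $\omega(b)=\omega_{b\Phi}\in M(C)$ depends only on the class of $b$ in $X_P$, since this is true of $\Theta(P,t;b\Phi)$.

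The unit $\varepsilon$ lies in an arithmetic subgroup of $G'(\Q)$ and acts on $\Dc$ by $\tau\mapsto e^{\pm t_0}\tau$. After replacing it by a power, we may assume that it acts as an element of $\Gamma'$. The path in \eqref{eq:periodD} is then a closed loop $c$ on $C$, and
$$(I_\Phi)_P(b)=\frac{y}{2\pi i}\int_c\omega(b).$$

We check that $\omega$ is Hecke equivariant. For all sufficiently split $p$, we have
$$W\otimes\Q_p\cong\Q_p^2\otimes\Q_p^2\otimes\Q_p^2.$$
Here $H(\Q_p)$ acts on the first factor, the simply connected cover of $G'$ acts on the other two, and $\Phi_p$ is the spherical vector for the standard lattice. Order the factors so that $T_\pf$ acts on the second, and use the Schr\"odinger model given by a polarization of the third. Then $\Phi_p$ becomes the characteristic function of $M_2(\Z_p)$, and the first two copies of $\SL_2(\Q_p)$ act by left and right translation.

The functions $T_p\Phi_p$ and $T_\pf\Phi_p$ are thus the left and right convolutions of $\Phi_p$ with the same double coset. They agree on $\GL_2(\Q_p)$ because its spherical Hecke algebra is commutative, and hence on $M_2(\Q_p)$ by continuity. By Lemma~\ref{lem:omega}, $\omega$ is Hecke equivariant.

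Finally, suppose that $C$ is not compact. Then $F=\Q$, so $G'$ is not $\Q$-simple, and every maximal $\Q$-torus of $G'$ is isogenous to a product of two tori. But $\Res_{K/\Q}T$ is such a torus, and its rational character group is induced from the quadratic character of $L/K$. This representation is reducible only if $L/\Q$ is Galois. The last assertion now follows from Proposition~\ref{prop:geometric}(1).
\end{proof}

\section{Special values of base change forms}\label{sec:bc}

In this section, we prove Theorem~\ref{thmE} in case (B). We need the Fourier expansions of two classical theta lifts: the imaginary quadratic Doi--Naganuma lift \cite{Asa,Fri} and the Shimura--Niwa lift \cite{Niw}. The powers of $\pi$ in them matter, so we carry out the computation.

\subsection{Theta functions in signature $(n,1)$}\label{subsec:theta}

Let $(V_0,q)$ be a positive definite quadratic space over $\Q$ of dimension $n-1$. Let $V=\Q\oplus V_0\oplus\Q$, with quadratic form $Q(a,x,a')=q(x)-aa'$ and bilinear form normalized by $(X,X)=2Q(X)$. For $z\in V_0\otimes\R$ and $y>0$, the vector
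$$u=y^{-1}\big(1,\,z,\,q(z)+y^2\big)$$
has $Q(u)=-1$. For $\Phi\in\Sc(V)$, the theta function
$$\Theta(\tau,u;\Phi)=v^{1/2}\sum_{X\in V}\Phi(X)\,\ebf(Q(X)\tau)\,e^{-\pi v(X,u)^2}$$
has weight $(n-1)/2$ in $\tau$. Let $\hat\Phi\in\Sc(V)$ be the Fourier transform of $\Phi$ in the variable $a'$. Poisson summation gives
\begin{equation}\label{eq:poisson}
\Theta=y\sum_{a,m\in\Q}\ \sum_{x\in V_0}\hat\Phi(a,x,m)\,e^{-\pi y^2|a\tau+m|^2/v}\,\ebf\big(q(x-az)\tau-m(x-\tfrac{a}{2}z,z)\big);
\end{equation}
compare \cite[Theorem~5.2]{Bor}.

Write $(a,m)\ne(0,0)$ as $r(c,d)$, with $r>0$ and $c,d$ coprime integers. Let $\gamma\in\SL_2(\Z)$ have bottom row $(c,d)$. The terms with this $(c,d)$ are the transforms under $\gamma$ of the terms with $a=0$ and $m>0$ for the function $\gamma\Phi$.

We can therefore unfold the Petersson product of \eqref{eq:poisson} with an algebraic cusp form. Apart from the contribution of $(a,m)=(0,0)$, the result is a sum over $m>0$ and $x\neq0$, both in lattices. The term of index $(m,x)$ is an algebraic multiple of $\ebf(\pm m(x,z))$ times an integral over $v$. Each frequency $mx$ occurs finitely often.

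\begin{remark}\label{rmk:nonzero}
If the cusp form has a non-zero Fourier coefficient of index $q(x_0)$, then the frequency $x_0$ has a non-zero coefficient for some $\Phi$. To see this, let $\Lambda$ be a lattice in which $x_0$ is primitive. Take for $\hat\Phi$ the characteristic function of the set
$$(a,m)\in(0,1)+M\Z^2,\qquad x\in x_0+4\Lambda,$$
with $M$ sufficiently divisible. Then $r$ is an integer prime to $M$. We can choose $\gamma$ to be diagonal modulo $M$, so that the transformed function of $x$ is still supported on $\Lambda$. Hence only $r=1$ and $x=x_0$ contribute to the frequency $x_0$.
\end{remark}

\subsection{Unfolding I}

Take $V_0=K$ and $q(x)=|x|^2$. Sending $(a,x,a')$ to $\left(\begin{smallmatrix}a'&x\\ \bar x&a\end{smallmatrix}\right)$ identifies $V$ with the space of Hermitian matrices. Then $Q=-\det$ and $u=M_P/y$. Let $f$ be a weight one newform whose Galois representation is irreducible on $\Gal(\Qbar/K)$, and let $\varrho$ be this restriction. Put
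$$\varphi_{f,\Phi}(P)=\langle f,\Theta(\cdot,M_P/y;\Phi)\rangle .$$
Then $b\varphi_{f,\Phi}=\varphi_{f,b\Phi}$ for $b\in\SL_2(\hat K)$.

\begin{lemma}\label{lem:spanB}
Every element of $\Ac_\varrho(\Qbar)$ is a $\Qbar$-linear combination of $\GL_2(K)$-translates of functions $\varphi_{f,\Phi}$.
\end{lemma}

\begin{proof}
The term $(a,m)=(0,0)$ of \eqref{eq:poisson} is $y$ times a binary theta series attached to $K$. It is orthogonal to $f$, since $f$ has no complex multiplication by $K$. For the other terms, the integral over $v$ is
$$y\int_0^\infty e^{-4\pi|x|^2v-\pi m^2y^2/v}\,\frac{dv}{v}=2yK_0(4\pi m|x|y).$$
So every $\varphi_{f,\Phi}$ has an expansion \eqref{eq:fourier} with algebraic coefficients. As this applies to all translates, these functions are cusp forms. They have the Hecke eigenvalues of the base change of $f$ at almost all primes \cite{Asa,Fri,Ral}. One of them is non-zero, by Remark~\ref{rmk:nonzero} with $x_0=1$. Now apply Lemma~\ref{lem:span}.
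\end{proof}

\subsection{Unfolding II}\label{subsec:unfoldII}

Now take $V_0=\Q$ and $q(x)=\delta x^2$ with $\delta\in\Q_{>0}$, and call the resulting space $V_\delta$. Its spin group is $\SL_2$, which acts on $w=z+iy/\sqrt\delta\in\Hb$ by fractional linear transformations. For $\Psi\in\Sc(V_\delta)$, consider the Kudla--Millson form \cite{KM}
$$\Xi(\tau;\Psi)=v^{1/2}\sum_{X\in V_\delta}\Psi(X)\,\ebf(Q(X)\tau)\,e^{-\pi v(X,u)^2}\,d(X,u).$$
It has weight $3/2$ in $\tau$. In the variable $w$, it is a closed $1$-form on a modular curve $C=\Gamma'\backslash\Hb$, where $\Gamma'$ fixes $\Psi$. For a cusp form $h$ of weight $3/2$, put $\eta(h,\Psi)=\langle\Xi(\cdot;\Psi),h\rangle$. Let $\mathcal U$ be the span of all unary theta series of weight $3/2$.

\begin{lemma}\label{lem:niwa}
We have $\eta(h,\Psi)=F_1(w)\,dw+F_2(-\bar w)\,d\bar w$, where $F_1,F_2$ are holomorphic modular forms of weight two. Moreover:
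\begin{enumerate}
\item if $h$ is algebraic, so are $F_1$ and $F_2$;
\item if $h$ is orthogonal to $\mathcal U$, then $F_1$ and $F_2$ are cusp forms;
\item if $h\ne0$, there are $\delta$, $\Psi$ and a closed loop $c$ on $C$ with $\int_c\eta(h,\Psi)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X=(a,x,a')$ we have $\partial_z(X,u)=(x-az,1)/y$. So the $dz$-component of $\Xi$ is the series \eqref{eq:poisson}, with the factor $y$ replaced by a factor $(x-az,1)$ in each term. The terms with $(a,m)=(0,0)$ form a unary theta series $\theta^*\in\mathcal U$. For the other terms, the integral over $v$ is
$$\int_0^\infty e^{-4\pi q(x)v-\pi m^2y^2/v}\,v^{-1/2}\,dv=\frac{e^{-4\pi m\sqrt{q(x)}\,y}}{2\sqrt{q(x)}}.$$
Hence the $dz$-component of $\eta=\eta(h,\Psi)$ is
$$\langle\theta^*,h\rangle+\sum_{\nu>0}\alpha(\nu)\ebf(\nu w)+\sum_{\nu>0}\beta(\nu)\ebf(-\nu\bar w),$$
and $\alpha(\nu),\beta(\nu)$ are algebraic if $h$ is.

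After Poisson summation, every term of the $dy$-component of $\Xi$ has a factor which is linear in $(a,m)$. So the term $(0,0)$ is absent, and the $dy$-component of $\eta$ has no constant term in $z$. Its other Fourier coefficients are determined by $d\eta=0$. This gives the stated shape, where $F_1$ and $F_2$ both have constant term $\frac12\langle\theta^*,h\rangle$. The same holds at every cusp, with $\Psi$ replaced by a translate. This proves the first assertion and (2).

A modular form of weight two whose non-constant coefficients are algebraic has algebraic constant term. Otherwise, subtracting a conjugate under $\mathrm{Aut}(\C/\Qbar)$ would give a non-zero constant of weight two. This proves (1).

For (3), choose $\delta$ such that $h$ has a non-zero coefficient of index $\delta$. By Remark~\ref{rmk:nonzero}, $\eta\neq0$ for some $\Psi$. Suppose that all periods of $\eta$ vanish. The loops around the cusps show that $F_1$ and $F_2$ are cusp forms. Then $\eta$ is an exact harmonic form on the compactification of $C$, so $\eta=0$, which is a contradiction.
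\end{proof}

For a closed loop $c$ on $C$, put $\Xi_c(\tau;\Psi)=\int_c\Xi(\tau;\Psi)$, so that
\begin{equation}\label{eq:adjoint}
\langle\Xi_c(\cdot;\Psi),h\rangle=\int_c\eta(h,\Psi).
\end{equation}

\begin{lemma}\label{lem:loops}
Each $\Xi_c(\cdot;\Psi)$ is an algebraic cusp form of weight $3/2$. Every algebraic cusp form of weight $3/2$ is a $\Qbar$-linear combination of such forms, with varying $\delta$, $\Psi$ and $c$.
\end{lemma}

\begin{proof}
The first assertion is a case of \cite{KM}; we recall the short argument of Zwegers \cite{Zwe}. We have
$$v^{1/2}e^{-\pi v(X,u)^2}d(X,u)=\tfrac12\,d\operatorname{erf}\big(\sqrt{\pi v}\,(X,u)\big).$$
Represent $c$ by a path from $u$ to $\gamma u$ with $\gamma\in\Gamma'$, where $u$ is orthogonal to no non-zero rational vector. The function $\operatorname{erf}(s)-\sgn(s)$ is bounded by $e^{-s^2}$ in absolute value. So the series formed from it converges absolutely, and it takes the same value at $u$ and at $\gamma u$. It follows that
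$$\Xi_c(\tau;\Psi)=\frac12\sum_{X\in V_\delta}\Psi(X)\big(\sgn(X,\gamma u)-\sgn(X,u)\big)\,\ebf(Q(X)\tau).$$
The signs differ only if $Q(X)>0$. The series converges absolutely, so each Fourier coefficient is a finite sum. The same holds at every cusp, so $\Xi_c$ is an algebraic cusp form.

Let $h\neq0$ be a cusp form of weight $3/2$ for a congruence subgroup $\Gamma$. By Lemma~\ref{lem:niwa}(3) and \eqref{eq:adjoint}, it is not orthogonal to some $\Xi_c(\cdot;\Psi)$. Averaging $\Psi$ under the Weil representation of $\Gamma$, we may assume that $\Xi_c(\cdot;\Psi)$ is modular for $\Gamma$. So the forms $\Xi_c$ which are modular for $\Gamma$ span $S_{3/2}(\Gamma)$ over $\C$. The second assertion follows by linear algebra.
\end{proof}

\subsection{Evaluation at a special point}

\begin{proposition}\label{prop:B}
For every special point $P$, the function $(\varphi_{f,\Phi})_P$ is geometric. Its mean is zero if $\varrho$ is not induced from a biquadratic field.
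\end{proposition}

\begin{proof}
Write $V=V^+\oplus V^-$, where $V^-=\Q M_P$ and $V^+$ is its positive definite complement. The group $H$ fixes $V^-$ and is the spin group of $V^+$. By linearity, we may assume that $\Phi=\Phi^+\otimes\Phi^-$. Put
$$\theta^+(b)=\sum_{X\in V^+}\Phi^+(b^{-1}X)\,\ebf(Q(X)\tau),\qquad \theta^-=\sum_{X\in V^-}\overline{\Phi^-(X)}\,\ebf(-Q(X)\tau).$$
Then $\Theta(\tau,M_P/y;b\Phi)=v^{1/2}\,\theta^+(b)\,\overline{\theta^-}$. Hence $(\varphi_{f,\Phi})_P(b)=\langle f\theta^-,\theta^+(b)\rangle$, a Petersson product in weight $3/2$.

Let $\mathcal E$ be the average of $\theta^+$ over $\mathrm O(V^+)(\Q)\backslash\mathrm O(V^+)(\A_f)$. It is algebraic, and it has the same constant terms as each $\theta^+(b)$. By the Siegel--Weil formula \cite[Theorem~4.1]{Kud03}, it is an Eisenstein series, so it is orthogonal to cusp forms. Thus $h(b)=\theta^+(b)-\mathcal E$ is an algebraic cusp form, and we may replace $\theta^+(b)$ by $h(b)$.

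By Lemma~\ref{lem:loops}, we have $f\theta^-=\sum_j\alpha_j\Xi_{c_j}(\cdot;\Psi_j)$ with $\alpha_j\in\Qbar$. So \eqref{eq:adjoint} gives
\begin{equation}\label{eq:periodB}
(\varphi_{f,\Phi})_P(b)=\langle f\theta^-,h(b)\rangle=\sum_j\alpha_j\int_{c_j}\eta(h(b),\Psi_j).
\end{equation}
If $F$ is an algebraic modular form of weight two, then $2\pi iF(w)\,dw$ lies in $M(C)$. By Lemma~\ref{lem:niwa}(1), each integral in \eqref{eq:periodB} is therefore $(2\pi i)^{-1}$ times a sum of two periods of algebraic differentials. One of these lives on $C_j$, and the other on its mirror image under $w\mapsto-\bar w$.

We check Hecke equivariance. For all sufficiently split $p$, the spaces $V^+\otimes\Q_p$ and $V_{\delta_j}\otimes\Q_p$ are isometric, and the components of $\Phi^+$ and $\Psi_j$ at $p$ are characteristic functions of self-dual lattices. By the Eichler commutation relation \cite{How,Ral}, the operator $T_p$ of the spin group acts on this function in the same way as a self-adjoint element $t_p$ of the spherical Hecke algebra of the metaplectic group. So
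$$T_p\theta^+=t_p\theta^+\qquad\text{and}\qquad T_\pf\,\Xi(\cdot;\Psi_j)=t_p\,\Xi(\cdot;\Psi_j).$$
Averaging the first identity gives $t_p\mathcal E=(p^2+p)\mathcal E$, and hence $T_ph=t_ph$. Therefore
$$\eta((T_ph)(b),\Psi_j)=\langle\Xi,t_ph(b)\rangle=\langle t_p\Xi,h(b)\rangle=T_\pf\,\eta(h(b),\Psi_j).$$
The operator $T_\pf$ preserves the decomposition into types and commutes with $w\mapsto-\bar w$. So the function \eqref{eq:periodB} is geometric.

Its mean is $\langle f\theta^-,h_0\rangle$, where $h_0=\int_{X_P}h(b)\,db$. We claim that $h_0\in\mathcal U$; for theta series of lattices this is due to Schulze-Pillot \cite{SP}. We have $t_ph_0=(p^2+p)h_0$, and the same holds for the component $h_1$ of $h_0$ orthogonal to $\mathcal U$. Every $\eta(h_1,\Psi)$ is cuspidal by Lemma~\ref{lem:niwa}(2), and has $T_\pf$-eigenvalue $p^2+p$ for all sufficiently split $p$. So it vanishes by (C2), and $h_1=0$ by Lemma~\ref{lem:niwa}(3).

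Suppose that the mean is not zero. Then $f$ is not orthogonal to $v^{1/2}\theta^*\overline{\theta^-}$ for some unary theta series $\theta^*$. This product is a theta series of a rational quadratic plane of signature $(1,1)$. Cusp forms are orthogonal to the theta series of an isotropic plane, by the unfolding of Section~\ref{subsec:theta} with $V_0=0$. So the plane is anisotropic, and $f$ is dihedral with respect to the corresponding real quadratic field \cite{ST,LL}. Then $\varrho$ is induced from the compositum of this field with $K$, which is biquadratic.
\end{proof}

\section{Transcendence of special values}

In this section, we deduce the theorems of the introduction. Throughout, $\varrho$ is irreducible of type (D) or (B), and $\varphi\in\Ac_\varrho(\Qbar)$ is non-zero and $\Gamma(N)$-invariant.

\subsection{The criterion for algebraicity}

\begin{theorem}\label{thm:geometric}
For every special point $P$, the function $\varphi_P$ is geometric. Its mean is zero if $\varrho$ is not induced from a biquadratic field.
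\end{theorem}

\begin{proof}
Both properties, required for all $P$, are preserved by $\Qbar$-linear combinations. By \eqref{eq:translate}, they are also preserved by $\GL_2(K)$-translation. In case (B), apply Lemma~\ref{lem:spanB} and Proposition~\ref{prop:B}. In case (D), apply Lemma~\ref{lem:spanD} and Proposition~\ref{prop:D}, noting that a Galois quartic field containing $K$ is biquadratic.
\end{proof}

Averaging the differentials over $H(\A_f)\cap U(N)$ gives the formulation in Theorem~\ref{thmE}.

\begin{theorem}\label{thm:main}
Let $P$ be a special point. Then $m_\varphi(P)\in\Qbar$ and
\begin{equation}\label{eq:main}
\pi\big(\varphi(P)-m_\varphi(P)\big)\in\sum_g\Pc(A_g),
\end{equation}
where $g$ runs over the newforms occurring in $\varphi_P$. The number $\varphi(P)$ is algebraic if and only if $\varphi(P)=m_\varphi(P)$. If $\varrho$ is not induced from a biquadratic field, then $m_\varphi(P)=0$.
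\end{theorem}

\begin{proof}
The first and last assertions follow from Theorem~\ref{thm:geometric} and Proposition~\ref{prop:geometric}. If $\varphi(P)$ is algebraic, then the left side of \eqref{eq:main} lies in $\Qbar\pi\cap\Pc(\prod_gA_g)$. This intersection is zero by Theorem~\ref{thm:wustholz}. The converse holds because $m_\varphi(P)$ is algebraic.
\end{proof}

\begin{corollary}\label{cor:density}
\leavevmode
\begin{enumerate}
\item If $m_\varphi(P)\neq0$, then $\varphi$ vanishes at no point of the genus of $P$.
\item For each $\epsilon>0$, there are only finitely many special points modulo $\Gamma(N)$ at which $\varphi$ is algebraic and $|\varphi|\geq\epsilon$.
\item As $\Delta(P)\to\infty$, the measure of the set of points in the genus of $P$ at which $\varphi$ is algebraic tends to $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:main}, because $0$ is algebraic.

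The group $H_P$ is simply connected and is a maximal connected subgroup of $\Res_{K/\Q}\SL_2$. By \cite[Theorem~1.5]{EMMV}, adelic orbits of such subgroups become equidistributed as their volume tends to infinity. In our case, the volume is comparable to the mass of the genus. This is $\gg\Delta(P)^{1/2}$ by the mass formula for primitive binary Hermitian forms (see \cite[Chapter~9]{EGM}). So the genera become equidistributed in $\Gamma(N)\backslash\Hb^3$ as $\Delta(P)\to\infty$.

The form $\varphi$ is bounded and has integral zero, so $m_\varphi(P)\to0$. There are finitely many special points of each discriminant modulo $\Gamma(N)$, and (2) follows from Theorem~\ref{thm:main}. By (2), the upper limit of the measures in (3) is at most the normalized volume of the set $\{|\varphi|\le\epsilon\}$. This tends to $0$ with $\epsilon$, since $\varphi$ is real analytic and non-zero.
\end{proof}

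\subsection{Linear independence}

\begin{theorem}\label{thm:orbit}
For every special point $P$, the values of $\varphi$ on $\SL_2(K)P$ span an infinite-dimensional vector space over $\Qbar$.
\end{theorem}

\begin{proof}
Suppose not. By Theorem~\ref{thm:main}, these values lie in $\Qbar+\pi^{-1}\sum_{i=1}^r\Pc(A_{g_i})$ for finitely many newforms $g_i$. Choose a prime $\ell$ with the following properties:
\begin{itemize}
\item $\ell$ divides neither $ND\Delta(P)$ nor the level of any $g_i$;
\item $\ell$ splits completely in the field cut out by $\varrho$;
\item $\ell$ splits in the CM field of each $g_i$ that has complex multiplication.
\end{itemize}

We first find a newform that is supercuspidal at $\ell$ and occurs in a translate of $\varphi$. Let $I$ be the unitary principal series of $\mathrm{PGL}_2(\Q_\ell)$ induced from the trivial character. It remains irreducible on $\SL_2(\Q_\ell)$. Under $\SL_2(K\otimes\Q_\ell)=\SL_2(\Q_\ell)^2$, the form $\varphi$ generates $I\boxtimes I$. The subgroup $H(\Q_\ell)$ is diagonal, up to conjugation by $\GL_2(\Q_\ell)^2$.

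By Prasad's theorem on trilinear forms \cite{Pra}, every supercuspidal representation of $\mathrm{PGL}_2(\Q_\ell)$ is a quotient of $I\otimes I$. It is then a direct summand, being projective. So some non-zero linear combination $\varphi'$ of translates of $\varphi$ generates a supercuspidal representation of $H(\Q_\ell)$.

Let $\ell'\neq\ell$ be another prime. By strong approximation, the $\SL_2(K\otimes\Q_{\ell'})$-translates of $\varphi'$ cannot all vanish at $P$. We may thus assume that $\varphi'(P)\neq0$. Then $\varphi'_P\neq0$, and all its constituents are supercuspidal at $\ell$. Hence, for some $\gamma\in\SL_2(K)$, a newform $g$ which is supercuspidal at $\ell$ occurs in $(\gamma\varphi)_P$.

By Proposition~\ref{prop:geometric}(3), the span of the values of $\varphi$ on $\SL_2(K)P$ contains a non-zero element of $\pi^{-1}\Pc(A_g)$. By Theorem~\ref{thm:wustholz}, $A_g$ shares a simple factor over $\Qbar$ with some $A_{g_i}$. There are two cases.
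\begin{itemize}
\item If $g_i$ has no complex multiplication, its Galois representations are irreducible on every open subgroup \cite{Rib}. By Schur's lemma, $g$ is then a twist of a Galois conjugate of $g_i$.
\item If $g_i$ has complex multiplication by a field $k$, then $A_{g_i}$ is isogenous over $\Qbar$ to a power of an elliptic curve with complex multiplication by $k$. So $g$ also has complex multiplication by $k$ \cite{Shi71,Rib}.
\end{itemize}
In both cases, our choice of $\ell$ forces $g$ to be a principal series at $\ell$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:indep}
Let $P_1,\dots,P_r$ be special points with $\varphi(P_i)\ne m_\varphi(P_i)$. Suppose that for each $i$ there is a prime $\ell_i\nmid N$, inert in $K$, which divides $\Delta(P_i)$ exactly once and does not divide $\Delta(P_j)$ for $j<i$. Then $1,\varphi(P_1),\dots,\varphi(P_r)$ are linearly independent over $\Qbar$.
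\end{theorem}

\begin{proof}
Let $A_i$ be the product of the $A_g$ over the newforms occurring in $\varphi_{P_i}$. By Lemma~\ref{lem:local}(2), each of these newforms is a twist of the Steinberg representation at $\ell_i$. So $A_i$ has potentially purely toric reduction at $\ell_i$ \cite{Car}. For $j<i$, Lemma~\ref{lem:local}(1) shows that the newforms occurring in $\varphi_{P_j}$ are twists of unramified representations at $\ell_i$. So $A_j$ has potentially good reduction at $\ell_i$. Hence $A_i$ and $A_j$ have no common simple factor over $\Qbar$.

By \eqref{eq:main}, we have $\pi\varphi(P_i)\in\Qbar\pi+\Omega_i$ with $0\neq\Omega_i\in\Pc(A_i)$. By Theorem~\ref{thm:wustholz}, the numbers $\pi,\Omega_1,\dots,\Omega_r$ are linearly independent over $\Qbar$, and the theorem follows.
\end{proof}

\subsection{Explicit example}\label{subsec:example}

Proposition~\ref{prop:D} applies to every $I_\Phi$, whether or not it is cuspidal. When $\Phi\geq0$ and $z=0$, all terms of \eqref{eq:FED} are non-negative. The value is then visibly non-zero, and we obtain explicit transcendental numbers.

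\begin{corollary}\label{cor:bessel}
Let $L$ be a quartic field which contains an imaginary quadratic field and is not Galois over $\Q$. Let $h_L$, $R_L$ and $w_L$ be its class number, its regulator and its number of roots of unity. Let $\mathfrak q$ be a prime of $L$ and let $r\in\Q_{>0}$. Then
$$\frac{h_LR_L}{2w_L}+\sum_{\mathfrak a}K_0\big(2\pi\sqrt{r\,\Nm\mathfrak a}\big)\qquad\text{and}\qquad\sum_{\mathfrak q\nmid\mathfrak a}K_0\big(2\pi\sqrt{r\,\Nm\mathfrak a}\big)$$
are transcendental. Here $\mathfrak a$ runs over the non-zero ideals of $\Oc_L$, and $\Nm$ is the absolute norm.
\end{corollary}

\begin{proof}
Let $\mathfrak b$ be an ideal of $\Oc_L$ and let $\Phi$ be its characteristic function. Let $P=yj$ with $y^2=r/(4\Nm\mathfrak b)$. For $\mathfrak a=x\mathfrak b^{-1}$, we have $4\pi|x_1x_2|y=2\pi\sqrt{r\,\Nm\mathfrak a}$. The index of $\varepsilon^\Z$ in $\Oc_L^\times$ is $\iota=w_Lt_0/R_L$. So \eqref{eq:FED} gives
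$$\frac{I_\Phi(P)}{2\iota y}=\frac{R_L}{2w_L}+\sum_{\mathfrak a\sim\mathfrak b^{-1}}K_0\big(2\pi\sqrt{r\,\Nm\mathfrak a}\big).$$
Now sum over the ideal classes. By Propositions~\ref{prop:D} and~\ref{prop:geometric}, the first number in the statement lies in $\pi^{-1}\Pc(A)$ for some abelian variety $A$ over $\Qbar$. It is positive, so it is transcendental by Theorem~\ref{thm:wustholz}. For the second number, use the characteristic function of $\mathfrak b\smallsetminus\mathfrak q\mathfrak b$ instead.
\end{proof}

\begin{example}
Let $K=\Q(i)$ and $L=K(\sqrt{1+4i})$. The extension $L/K$ is ramified at $1+4i$ and not at $1-4i$, so $L/\Q$ is not Galois. Let $\mathfrak q$ be the prime above $1+4i$, which has norm $17$. Define integers $c_n$ by
$$(1-17^{-s})\,\zeta_L(s)=\sum_{n\ge1}c_nn^{-s}.$$
Then $\sum_{n\geq1}c_nK_0(2\pi\sqrt{rn})$ is transcendental for every positive rational number $r$.
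\end{example}

\end{document}
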